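\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\tham}{\tau_{\mathtt{HAM}}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\title{Hamilton Cycles in the Semi-random Graph Process:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every step of the semi-random graph process, a player is offered one of $n$ vertices at random and joins it to a vertex of her choice. Gao, Kami\'nski, MacRury and Pra\l{}at showed, subject to a numerically supported hypothesis, that she can build a Hamilton cycle in $2.61135\,n$ steps. They also showed that $(\ln 2+\ln(1+\ln 2)+10^{-8})\,n$ steps are not enough.

We give short, unconditional proofs of both results, with the constants $5/2$ and $1.22$. Better constants are known, but the better upper bounds rest on numerical solutions of systems of differential equations. Here the upper bound comes from a sum of independent geometric random variables, and the lower bound from Markov's inequality.
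\end{abstract}

\section{Introduction}

The \textbf{semi-random process}~\cite{process} is a game for one player on the vertex set $[n]=\{1,\ldots,n\}$. The initial graph $G_0$ has no edges. At step $t\ge 1$ the player is offered a vertex $u_t$, uniform on $[n]$ and independent of the past; we say that $u_t$ is \textbf{hit}. She replies with a vertex $v_t$, and the multigraph $G_t$ is obtained by adding the edge $u_tv_t$ to $G_{t-1}$.

A \textbf{strategy} is a rule, possibly randomized, for choosing $v_t$ given $u_t$ and the earlier steps. For $0<q<1$, let $\tau_q(n)$ be the least $t$ for which some strategy makes $G_t$ Hamiltonian with probability at least $q$. The quantity of interest is
\[
\tham=\lim_{q\to 1-}\ \limsup_{n\to\infty}\frac{\tau_q(n)}{n}.
\]

The first bounds, $\ln 2+\ln(1+\ln 2)\le\tham\le 3$, appear in~\cite{process}. They come from the time needed to reach minimum degree 2 and from the Hamiltonicity of the random 3-out graph~\cite{3-out}. Gao, Kami\'nski, MacRury and Pra\l{}at~\cite{GKMP} improved them to
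\begin{equation}\label{eq:old}
\ln 2+\ln(1+\ln 2)+\epsilon\ \le\ \tham\ \le\ 2+4e^{-2}+0.07
\end{equation}
for some $\epsilon>10^{-8}$. Their upper bound assumes that a certain non-convex optimization problem has a negative optimum. It was later reduced to $2.017$ by Gao, MacRury and Pra\l{}at~\cite{GMP}, to $1.85$ by Frieze and Sorkin~\cite{FS}, and to below $1.818$ in the joint paper~\cite{FGMPS}. Each of these three proofs applies the differential equation method, solves the resulting system on a computer, and treats the last few vertices with a separate clean-up algorithm. The best lower bound is $1.26575$~\cite{GMP,FGMPS}.

\medskip

We do not compete with these records. Our aim is a proof of~\eqref{eq:old} that is short and can be checked entirely by hand. The following two theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\begin{thm}\label{thm:upper}
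There is a strategy that a.a.s.\ builds a Hamilton cycle within $5n/2+O(n^{2/3})$ steps. In particular,
\[
\tham\le 5/2<2+4e^{-2}+0.07.
\]
\end{thm}

\begin{thm}\label{thm:lower}
We have
\[
\tham\ge 1.22>\ln 2+\ln(1+\ln 2)+2\cdot 10^{-4}.
\]
\end{thm}

Throughout, $n$ is large, and \textbf{a.a.s.}\ means with probability tending to 1 as $n\to\infty$. Besides the inequalities of Markov and Chebyshev, we use only the \textbf{bounded differences inequality}~\cite{McD}: if $K$ is a function of $m$ independent random variables, and changing any one of them changes $K$ by at most 1, then $\pr(K\ge\ex K+\lambda)\le e^{-2\lambda^2/m}$ for all $\lambda>0$.

\section{Upper Bound}\label{sec:upper}

The player grows a single path $P$, using moves taken from earlier work. The main one is the path augmentation of~\cite{GMP}. When a vertex $x$ of $P$ is hit, she joins it to a vertex outside $P$. If a neighbour of $x$ on $P$ is hit later, then the outside vertex can be inserted between the two. Following~\cite{FS}, we call $x$ a stub. The idea of first joining the outside vertices in pairs is also from~\cite{FS}, and the way of closing a Hamilton path is from~\cite{GMP} (see~\cite[Section~2]{FS}).

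What we add is a quota on stubs, together with the accounting that it makes possible. As motivation, suppose that $k$ pieces remain to be inserted and that each has $d$ stubs. Then the next piece costs at most $d$ steps for its stubs, plus a wait of about $n/(2kd)$ steps. For $d\approx\sqrt{n/(2k)}$ the total is about $\sqrt{2n/k}$, and these costs sum to at most $n$ over $k\le n/8$. A square root of this kind already occurs in the clean-up algorithm of~\cite[Lemma~2.5]{GMP}, which absorbs the last $\delta n$ vertices in $O(\sqrt{\delta}\,n)+o(n)$ steps when $\delta<1/1000$. Our version is efficient enough to be started early, and so no differential equations are needed.

\subsection{Our Strategy}

The strategy has three phases. To \textbf{pass} is to add an arbitrary edge and ignore it from then on.

\medskip

\noindent\emph{Phase 1.} Let $P$ consist of the single vertex $n$, and split the other vertices into fixed pairs, with at most one vertex left over. The phase lasts $\lfloor 3n/2\rfloor$ steps. The first time $u_t$ falls in a given pair, the player joins it to its partner. The second time, she joins $u_t$ to an end of $P$, which extends $P$ by both vertices of the pair. In all other cases she passes.

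The vertices outside $P$ now form disjoint paths on one or two vertices, which we call \textbf{pieces}. A pair that was hit exactly once is one piece, a pair that was never hit is two pieces, and the leftover vertex, if any, is a piece. We name the two ends of each piece its \textbf{head} and its \textbf{tail}; they coincide if the piece is a single vertex.

\medskip

\noindent\emph{Phase 2.} The pieces are now absorbed into $P$, one at a time, until none is left. For $k\ge1$, put
\[
y_k=\sqrt{\frac{n}{2k}}\qquad\text{and}\qquad d_k=\left\lfloor y_k-\frac14\right\rfloor .
\]
Some vertices of $P$ are marked as \textbf{stubs}; initially there are none. Each stub is \textbf{owned} by one piece and is adjacent to the head of that piece. When $k$ pieces remain, the player follows the first of these rules that applies.
\begin{enumerate}[label=(\alph*)]
\item If $u_t$ lies in a piece, she joins it to an end of $P$. If $u_t$ is an end of $P$, she joins it to the head of some piece. In both cases the piece is appended to $P$.
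\item If $u_t$ is next to a stub $x$ on $P$, she joins $u_t$ to the tail of the piece $Q$ that owns $x$. The edge $xu_t$ of $P$ is replaced by the path from $x$ through $Q$ to $u_t$.
\item If $u_t$ is at distance at least 3 along $P$ from every stub, and some piece owns fewer than $d_k$ stubs, she joins $u_t$ to the head of such a piece. The vertex $u_t$ becomes a stub owned by that piece.
\item Otherwise, she passes.
\end{enumerate}
When a piece is absorbed by rule (a) or (b), all the stubs it owns are unmarked.

Absorbing a piece never shortens a distance along $P$ and never turns an interior vertex of $P$ into an end. Also, $d_k$ does not decrease when $k$ decreases. Hence the following holds throughout the phase.
\begin{enumerate}[label=(\texttt{S})]
\item The stubs are interior vertices of $P$, any two of them are at distance at least 3 along $P$, and each of the $k$ remaining pieces owns at most $d_k$ of them.
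\end{enumerate}

\noindent\emph{Phase 3.} Now $P=x_1x_2\ldots x_n$ is a Hamilton path. Let $w=\lceil n^{2/3}\rceil$. For $w$ steps the player joins $u_t$ to $x_n$, and for the next $w$ steps she joins $u_t$ to $x_1$. She passes whenever this would create a loop.

\subsection{Overview of the Proof}

There is one lemma for each phase.

\begin{lemma}\label{lem:pieces}
A.a.s.\ Phase 1 leaves at most $n/8$ pieces.
\end{lemma}

\begin{lemma}\label{lem:absorb}
Given any outcome of Phase 1 with at most $n/8$ pieces, a.a.s.\ Phase 2 ends within $n+n^{2/3}$ steps.
\end{lemma}

\begin{lemma}\label{lem:close}
Given any outcome of the first two phases, a.a.s.\ Phase 3 creates a Hamilton cycle.
\end{lemma}

By these lemmas, a.a.s.\ the player has a Hamilton cycle after at most $3n/2+n+n^{2/3}+2w$ steps, which proves Theorem~\ref{thm:upper}.

\subsection{Proof of Lemma~\ref{lem:pieces}}

Let $h_i$ be the number of hits on the $i$-th pair during Phase 1. Not counting the leftover vertex, there are $K=\sum_i\max\{2-h_i,0\}$ pieces. Each $h_i$ has distribution $\mathrm{Bin}(\lfloor 3n/2\rfloor,2/n)$, so
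\[
\ex K=\frac n2\left(2e^{-3}+3e^{-3}+o(1)\right)=\left(\frac{5}{2e^3}+o(1)\right)n .
\]
Since $e^3>20$, we have $5/(2e^3)<1/8$. Changing one $u_t$ raises at most one term of $K$ and lowers at most one, each by at most 1. The lemma now follows from the bounded differences inequality. \qed

\subsection{Proof of Lemma~\ref{lem:absorb}}

All sums below are over $1\le k\le n/8$. A piece keeps its stubs until it is absorbed. So, by~(\texttt{S}), the piece absorbed when $k$ pieces remain has received at most $d_k$ stubs in total. It follows that rule~(c) is applied at most $\sum_k d_k$ times.

Call all other steps of Phase 2 \textbf{trials}, and say that a trial \textbf{succeeds} if it absorbs a piece. Put $r_k=2y_k-d_k$.

\begin{claim}\label{claim:trial}
Condition on any history after which $k$ pieces remain, where $1\le k\le n/8$, and on the next step being a trial. Then this trial succeeds with probability at least $1/r_k$.
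\end{claim}

\begin{proof}
Write $y=y_k$ and $d=d_k$, and note that $y\ge2$ and $d\ge1$. Let $\ell$ be the number of stubs. Let $a$ be the number of values of $u_t$ that lead to rule (a) or (b), and let $p$ be the number that lead to a pass. We must show that $(a+p)/a\le 2y-d$.

There are at least $k$ vertices outside $P$, and by~(\texttt{S}) the stubs have $2\ell$ distinct neighbours on $P$. Therefore $a\ge k+2\ell$.

\smallskip

\noindent\emph{Case 1: some piece owns fewer than $d$ stubs.} The player then passes only if $u_t$ is a stub or is at distance 2 from a stub along $P$. Hence $p\le3\ell\le 3a/2$, and
\[
\frac{a+p}{a}\le\frac52\le 2y-d .
\]
The last inequality follows from $y\ge 2$ if $d=1$, and from $y\ge d+1/4$ if $d\ge2$.

\smallskip

\noindent\emph{Case 2: every piece owns $d$ stubs.} Now $a\ge k(2d+1)$. Put $z=d+1/2$, so that $z\ge3/2$ and $|y-z|\le3/4$. Then
\[
\frac{a+p}{a}\le\frac{n}{k(2d+1)}=\frac{y^2}{z}=2y-z+\frac{(y-z)^2}{z}\le 2y-z+\frac38<2y-d. \qedhere
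\]
\end{proof}

The bound in Claim~\ref{claim:trial} holds for every history, so it holds conditionally on the outcomes of all earlier trials. The total number of trials is therefore stochastically dominated by $\sum_k Z_k$, where the $Z_k$ are independent and $Z_k$ is geometric on $\{1,2,\ldots\}$ with mean $r_k$. Consequently, the length of Phase 2 is stochastically dominated by $Z=\sum_k(d_k+Z_k)$. We have
\[
\ex Z=\sum_k 2y_k\le\int_0^{n/8}\sqrt{\frac{2n}{x}}\,dx=n
\qquad\text{and}\qquad
\operatorname{Var}Z\le\sum_k r_k^2\le\sum_k\frac{2n}{k}=O(n\ln n).
\]
By Chebyshev's inequality, $\pr(Z>n+n^{2/3})=O(n^{-1/3}\ln n)=o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:close}}

Let $J$ be the set of indices $i<n$ such that $x_i$ is hit during the first $w$ steps of Phase 3. In each of these steps, the probability of hitting $x_n$ or a vertex already hit in this phase is at most $w/n=o(1)$. By Markov's inequality, a.a.s.\ $|J|\ge w/2$. Given such a set $J$, the next $w$ steps all miss $\{x_{i+1}:i\in J\}$ with probability at most $(1-w/(2n))^w\le e^{-w^2/(2n)}=o(1)$. So a.a.s.\ both $x_ix_n$ and $x_{i+1}x_1$ are edges for some $i<n$, and then
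\[
x_1\ldots x_i\,x_n\,x_{n-1}\ldots x_{i+1}\,x_1
\]
is a Hamilton cycle. \qed

\section{Lower Bound}\label{sec:lower}

The player must choose $v_t$ without knowing how often it will be hit later. If it is hit twice more, then it has more edges than a Hamilton cycle can use. Waste of this kind underlies the stronger bound in~\cite{GMP}, where several families of conflicting edges are counted. For Theorem~\ref{thm:lower}, a cruder count is enough, and only its expectation is needed.

Let $s=1.22$ and $m=\lfloor sn\rfloor$, and fix any strategy. None of the error terms below depends on the strategy. Let $B$ be the set of vertices hit at least twice in the first $m$ steps. Let $Y$ be the number of steps $t\le m$ for which $u_t$ and $v_t$ are distinct and both lie outside $B$. A Hamilton cycle in $G_m$ has at most $2|B|$ edges that meet $B$ and at most $Y$ edges that do not. Thus
\begin{equation}\label{eq:necessary}
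\text{if $G_m$ is Hamiltonian, then } 2|B|+Y\ge n.
\end{equation}

\begin{claim}\label{claim:mean}
$\ex\big(2|B|+Y\big)\le\big(2-2se^{-s}-(2+s)e^{-2s}+o(1)\big)\,n$.
\end{claim}

\begin{proof}
The number of hits on a given vertex has distribution $\mathrm{Bin}(m,1/n)$, so
\[
\ex|B|=\big(1-(1+s)e^{-s}+o(1)\big)\,n .
\]
Now fix $t\le m$ and put $j=m-t$. For step $t$ to be counted by $Y$, the vertex $u_t$ must differ from $u_1,\ldots,u_{t-1}$, which has probability $(1-1/n)^{t-1}$. In addition, we need $v_t\ne u_t$, and the remaining $j$ steps must miss $u_t$ and hit $v_t$ at most once. The vertices offered in those steps are independent of the first $t$ steps, including the choice of $v_t$. Hence step $t$ is counted with probability at most
\[
\Big(1-\frac1n\Big)^{t-1}\left[\Big(1-\frac2n\Big)^{j}+\frac jn\Big(1-\frac2n\Big)^{j-1}\right]
=e^{-s}\Big(1+\frac jn\Big)e^{-j/n}+O(1/n).
\]
Summing over $0\le j<m$ gives
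\[
\frac{\ex Y}{n}\le e^{-s}\int_0^s(1+x)e^{-x}\,dx+o(1)=2e^{-s}-(2+s)e^{-2s}+o(1).
\]
Adding $2\,\ex|B|/n$ proves the claim.
\end{proof}

Since $e^{-1.22}>0.2952$, we have $2se^{-s}>0.72$ and $(2+s)e^{-2s}>0.2805$. By~\eqref{eq:necessary}, Claim~\ref{claim:mean} and Markov's inequality, for all large $n$ and every strategy,
\[
\pr(G_m\text{ is Hamiltonian})\le\frac{\ex(2|B|+Y)}{n}<0.9995 .
\]
Hamiltonicity is preserved by adding edges, so $\tau_q(n)>m$ whenever $0.9995\le q<1$ and $n$ is large. Therefore $\tham\ge1.22$. As $\ln2+\ln(1+\ln2)<1.2198$, this proves Theorem~\ref{thm:lower}. \qed

\end{document}
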